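\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\theenumi}{\roman{enumi}}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ZZ}{\widehat{\mathbb Z}}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\def\G{\Gamma}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\ssm}{\smallsetminus}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\push}{push}

\begin{document}

\title[Symmetric mapping class groups: an elementary proof]{An elementary proof of the congruence subgroup property for symmetric mapping class groups}
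\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boggi showed that the centralizer of a finite group $G$ in the mapping class group of a hyperbolic surface $S$ inherits the congruence subgroup property from the quotient $S/G$ punctured at the branch points. We give a short proof that uses only classical surface theory and the Kurosh subgroup theorem. It includes a direct proof of the required case of the injectivity theorem of Matsumoto and Hoshi--Mochizuki, which the original argument quotes.
\bigskip

\noindent{\bf AMS Math Classification:} 57K20, 20E18, 20H10.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{The congruence subgroup property}
Throughout, surfaces are connected, oriented, of finite type and, unless we say otherwise, without boundary. Homeomorphisms preserve the orientation and may permute the punctures. Suppose that $\chi(S)<0$. A characteristic subgroup $K$ of finite index in $\pi_1(S)$ gives a homomorphism from the mapping class group $\G(S)$ to the finite group $\Out(\pi_1(S)/K)$. A subgroup $H\leq\G(S)$ has the \emph{congruence subgroup property} if each of its finite index subgroups contains $\ker\bigl(H\to\Out(\pi_1(S)/K)\bigr)$ for some such $K$.

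Ivanov~\cite{Ivanov} asked whether $\G(S)$ itself has this property. It does in genus $0$ \cite{DDH,Asada,McR}, in genus $1$ \cite{Asada} and in genus $2$ \cite{hyp,CongTop}. Our aim is a simpler proof of the main theorem of Boggi's paper~\cite{Sym}.

\begin{thmA}[Boggi]
Let $G$ be a finite group of orientation-preserving diffeomorphisms of a surface $S$ with $\chi(S)<0$, and let $B\subset S/G$ be the branch locus. If $\G((S/G)\ssm B)$ has the congruence subgroup property, then so do the normalizer $N_{\G(S)}(G)$ and the centralizer $Z_{\G(S)}(G)$.
\end{thmA}

Combined with the results just quoted, it yields:

\begin{corB}[Boggi]
Both groups have the congruence subgroup property whenever the genus of $S/G$ is $0$, $1$ or $2$.
\end{corB}

The variant for surfaces with boundary and the applications to conjugacy separability in \cite[Sections~4 and~5]{Sym} use Theorem~A only through its statement, and we do not revisit them.

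\subsection{Comparison with earlier proofs}
The heart of Theorem~A is that the congruence topology of an orbifold does not become finer when a cone point is turned into a puncture. The proof in \cite{Sym}, which is the only one known to us, has two substantial inputs. One is a theorem of Boggi and Zalesskii on centralizers in profinite completions of good groups, applied to surface braid groups. The other is the procongruence Birman exact sequence. This is due to Matsumoto~\cite{Mat} for open surfaces and to Hoshi and Mochizuki~\cite{HM} for closed ones. The closed case was obtained from combinatorial anabelian geometry, and again in \cite[Corollary~4.7]{CongTop} from a description of the centralizers of profinite multitwists.

We quote neither input. A single cyclic cover takes the place of the abelian covers, the braid groups and the cohomological arguments (Proposition~\ref{cone}). What we need of the Birman sequence is proved directly (Proposition~\ref{point}). As in \cite{HM,CongTop}, one has to control an automorphism that commutes with a point-pushing map $\tau$. Our observation, which we believe to be new, is that the largest quotient on which $\tau^k$ acts trivially is a free product of two groups with nontrivial centre, and the Kurosh theorem is enough to recognize the factor we need. Finally, we work with sequences of homeomorphisms. This removes the need to compare groups of lifts and their completions.

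Several ideas are borrowed. Treating the totally ramified points of a cyclic cover one at a time goes back to Birman and Hilden~\cite{BH}. Boggi carried this out in the profinite setting for the hyperelliptic involution \cite[Section~3]{hyp}, using a lemma of Mochizuki that corresponds to Lemma~\ref{elliptic}(ii). The auxiliary orbifold $\cT$ in Proposition~\ref{cone} comes from \cite[Lemma~3.3]{Sym}, and Lemma~\ref{covers} is a form of \cite[Lemma~8]{Asada} and \cite[Lemma~2.3]{Sym}. Lemma~\ref{free}(i) is due to Herfort and Ribes~\cite{HR}. Part~(ii) of that lemma is a standard consequence of the theory of profinite trees~\cite{Ribes}, in the spirit of the recognition of Seifert pieces in~\cite{WZ}. We prove all of these lemmas below.

\section{Preliminary results}
\subsection{Null sequences and finite covers}
An \emph{orbifold} is a surface with finitely many cone points. Its homeomorphisms are required to preserve the set of cone points of each order. A hyperbolic orbifold has the form $\cS=[\HH/\Pi]$, where $\Pi=\pi_1(\cS)$ is a Fuchsian group. This group is finitely generated, residually finite and virtually torsion-free.

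For a finitely generated group $\Pi$ with profinite completion $\wh\Pi$, the groups $\Aut(\wh\Pi)$ and $\Out(\wh\Pi)$ of continuous (outer) automorphisms are profinite and metrizable. A sequence $\alpha_n$ of automorphisms tends to $1$ if and only if, for each finite quotient map $q$ of $\Pi$, we have $q\alpha_n=q$ for large $n$. The closure in $\wh\Pi$ of a finite index subgroup $U$ is $\wh U$.

A lift $\wt f$ to $\HH$ of a homeomorphism $f$ of $\cS$ induces the automorphism $\gamma\mapsto\wt f\gamma\wt f^{-1}$ of $\Pi$. As the lift varies, this automorphism runs through a whole outer class. We call a sequence $(f_n)$ of homeomorphisms \emph{null on $\cS$} if its image in $\Out(\wh\Pi)$ tends to $1$. Since $\Pi$ is dense in $\wh\Pi$, this is the same as the existence of lifts $\wt f_n$ that induce automorphisms $\alpha_n\to1$. We freely discard finitely many terms of a sequence.

In this language, a subgroup $H\leq\G(S)$ has the congruence subgroup property if and only if every null sequence in $H$ eventually lies in each finite index subgroup of $H$.

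\begin{lemma}\label{covers}
Let $\cT\to\cS$ be a finite cover of hyperbolic orbifolds. A sequence $(f_n)$ is null on $\cS$ if and only if it lifts to a sequence that is null on $\cT$.
\end{lemma}

\begin{proof}
Write $\cS=[\HH/\Pi]$ and $\cT=[\HH/V]$. If $\alpha_n\to1$, then $\alpha_n(V)=V$ for large $n$ and $\alpha_n|_V\to1$. So the $\wt f_n$ descend to a null sequence on $\cT$.

Conversely, a null sequence of lifts to $\cT$ provides lifts $\wt f_n$ with $\alpha_n|_V\to1$. By compactness, it is enough to show that every limit point $\alpha\in\Aut(\wh\Pi)$ of $(\alpha_n)$ is trivial. Let $U\leq V$ be torsion-free, normal and of finite index in $\Pi$. The Lefschetz number of a nontrivial element of $\Pi/U$, on an invariant compact core of $\HH/U$, is its number of fixed points, and so differs from $\chi(\HH/U)<0$. Hence $\Pi/U=\wh\Pi/\wh U$ acts faithfully on $H_1(U,\Z)$, and thus on the abelianization of $\wh U$. Since $\alpha$ is the identity on $\wh U$, we have
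\[
\alpha(\gamma)u\alpha(\gamma)^{-1}=\alpha(\gamma u\gamma^{-1})=\gamma u\gamma^{-1}\qquad(\gamma\in\wh\Pi,\ u\in\wh U).
\]
Therefore $\gamma^{-1}\alpha(\gamma)\in\wh U$. The groups $\wh U$ intersect trivially, so $\alpha=1$.
\end{proof}

\subsection{Cone points}
We call a hyperbolic orbifold \emph{triangular} if it has genus $0$ and its punctures and cone points are three in total. Its Euler characteristic is then at least $-1$.

Let $P$ be a cone point of a non-triangular hyperbolic orbifold $\cS$, and let $\cS_P$ be obtained by making $P$ an ordinary point. Then $\cS_P$ has positive genus, or at least three punctures and cone points in total. It is classical that such an orbifold has a finite regular cover by a surface. For the compact case see \cite[Theorems~2.3 and~2.5]{Scott}. In the noncompact case the fundamental group is a free product of cyclic groups, and one maps it onto the direct product of the finite factors.

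If $x\in\HH$ lies over a cone point of order $m$, we write $c_x$ for the rotation through $2\pi/m$ about $x$. It generates the stabilizer of $x$ in $\Pi$.

\begin{lemma}\label{elliptic}
Let $\cS=[\HH/\Pi]$ be non-triangular and let $x\in\HH$ lie over a cone point.
\begin{enumerate}
\item If $x'$ lies over a different cone point, then $c_x$ and $c_{x'}$ are not conjugate in $\wh\Pi$.
\item The centralizer of $c_x$ in $\wh\Pi$ is $\langle c_x\rangle$.
\item A null sequence on $\cS$ has lifts to $\HH$ that fix $x$ and induce automorphisms $\alpha_n\to1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $P$ be the image of $x'$. The deck group of a finite regular surface cover of $\cS_P$ is a finite quotient of $\Pi$ in which $c_{x'}$ dies and $c_x$ does not.

(ii) Suppose that $g\notin\langle c_x\rangle$ commutes with $c_x$. Take a normal subgroup $U$ of finite index in $\Pi$, so small that $V=U\langle c_x\rangle$ satisfies $g\notin\wh V$ and $\chi([\HH/V])<-1$. Write $g=u\gamma$ with $u\in\wh U$ and $\gamma\in\Pi\ssm V$. Then
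\[
c_{\gamma x}=\gamma c_x\gamma^{-1}=u^{-1}c_xu\in\Pi\cap\wh V=V.
\]
As $V$ contains the stabilizer of $x$ but not $\gamma$, the points $x$ and $\gamma x$ lie over different cone points of $[\HH/V]$. This contradicts (i) for that orbifold.

(iii) Start from any lifts $\wt f_n$ with $\alpha_n\to1$. Then $c_{\wt f_n(x)}=\alpha_n(c_x)\to c_x$. Conjugacy classes in $\wh\Pi$ are closed and there are finitely many cone points. So, by (i), for large $n$ we have $\wt f_n(x)=\gamma_nx$ with $\gamma_n\in\Pi$. Now $\gamma_nc_x\gamma_n^{-1}\to c_x$, and by (ii) all limit points of $(\gamma_n)$ lie in $\langle c_x\rangle$. Multiplying each $\gamma_n$ on the right by a suitable power of $c_x$, we arrange that $\gamma_n\to1$. The lifts $\gamma_n^{-1}\wt f_n$ are as required.
\end{proof}

\subsection{Free products}
Let $\Phi=A*A'$ be a free product of finitely generated groups. The factors are retracts, so their closures in $\wh\Phi$ are $\wh A$ and $\wh{A'}$. By the Kurosh subgroup theorem, a subgroup $V_0\leq\Phi$ is the free product of a free group and of groups $V_0\cap sAs^{-1}$ and $V_0\cap tA't^{-1}$. Here $s$ and $t$ run over suitable representatives of $V_0\backslash\Phi/A$ and $V_0\backslash\Phi/A'$, and we may take $1$ among the $s$.

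\begin{lemma}\label{free}
\begin{enumerate}
\item The centralizer in $\wh\Phi$ of a nontrivial element of $\wh A$ lies in $\wh A$, and similarly for $\wh{A'}$.
\item Let $J\leq\wh\Phi$ be a closed subgroup that has nontrivial centre and contains a closed subgroup $E\cong\ZZ^2$. Then $J$ is conjugate into $\wh A$ or $\wh{A'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g\notin\wh A$ commute with $a\in\wh A$. Take an open normal subgroup $U$ such that $V=U\wh A$ does not contain $g$, and write $g=u\gamma$ with $u\in U$ and $\gamma\in\Phi\ssm V$. The Kurosh theorem gives a retraction $V\cap\Phi\to A$ that kills $V\cap\gamma A\gamma^{-1}$. Its continuous extension $V\to\wh A$ kills $V\cap\gamma\wh A\gamma^{-1}$. This group contains $\gamma a\gamma^{-1}=u^{-1}au$, whose image is a conjugate of $a$. So $a=1$.

(ii) Let $C$ be the union of all conjugates of $\wh A$ and $\wh{A'}$, a compact set. We claim that $E\cap C\neq\{1\}$. Suppose otherwise. Choose a continuous epimorphism $\epsilon\colon E\to Q_8/\{\pm1\}\cong(\Z/2)^2$, where $Q_8$ is the quaternion group. The compact set $E\ssm\ker\epsilon$ misses $C$, so it misses $CU$ for some open normal subgroup $U$. Hence $\epsilon(eu):=\epsilon(e)$, for $e\in E$ and $u\in U$, is a well defined homomorphism on $V=EU$ that kills $V\cap C$.

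Thus $\epsilon$ is trivial on all Kurosh factors of $V\cap\Phi$ except the free group. It therefore lifts to a homomorphism $V\cap\Phi\to Q_8$ and, by continuity, to a homomorphism $V\to Q_8$. The image of $E$ is an abelian subgroup of $Q_8$ that maps onto $Q_8/\{\pm1\}$. There is no such subgroup, and the claim follows.

So $J$ meets some conjugate of $\wh A$ or $\wh{A'}$ nontrivially. By (i), that conjugate contains the centre of $J$. By (i) again, it contains $J$.
\end{proof}

\section{Proof of Theorem~A}
\subsection{Removing a base point}
The following statement is the case of the theorem of Matsumoto and Hoshi--Mochizuki that we need (cf.\ \cite[Corollary~4.7 and Remark~4.8]{CongTop}).

\begin{proposition}\label{point}
Let $Y$ be a surface of genus $g\geq2$, and let $f_n$ be homeomorphisms of $Y$ that fix a point $y$. If the induced automorphisms $f_{n*}$ of $\pi=\pi_1(Y,y)$ tend to $1$ in $\Aut(\wh\pi)$, then $(f_n)$ is null on $Y\ssm\{y\}$.
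\end{proposition}

\begin{proof}
After isotopies fixing $y$, all the $f_n$ are the identity on a closed disc around $y$. Let $\Sigma$ be the complement of the interior of this disc. Let $F\cong\pi_1(Y\ssm\{y\})$ be the fundamental group of $\Sigma$ at a boundary point, so that $\pi$ is the quotient of $F$ by the normal closure of the boundary loop. Let $M$ be the mapping class group of $\Sigma$ relative to its boundary. We use two standard facts about the homomorphism $M\to\Aut(\pi)$ (see \cite[Sections~3.6, 4.2 and Chapter~8]{FM}). Its kernel is generated by the boundary twist, which is central in $M$. Its image contains all inner automorphisms, by point pushing.

Let $\ol M$ be the closure of the image of $M$ in $\Aut(\wh F)$, and let $\phi\in\ol M$ be a limit point of $(f_n)$. Then $\phi$ induces the identity on $\wh\pi$. By compactness, it suffices to prove that every such $\phi$ is inner.

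By a \emph{handle subgroup} of $F$ we mean any conjugate of the fundamental group of an embedded one-holed torus. Steps~1 and~2 show that
\begin{equation}\label{handle}
\text{on each handle subgroup, $\phi$ agrees with an inner automorphism of $\wh F$.}
\end{equation}
This property of a subgroup depends only on its conjugacy class. By the classification of surfaces, we may therefore assume that the subgroup is $A=\langle a_1,b_1\rangle$, where $a_1,b_1,\dots,a_g,b_g,d_1,\dots,d_r$ is a standard basis of $F$ and $r$ is the number of punctures of $Y$. The remaining basis elements generate a subgroup $A'$ with $F=A*A'$. The boundary loop is $vw$, where
\[
v=[a_1,b_1]\in A,\qquad w=[a_2,b_2]\cdots[a_g,b_g]\,d_1\cdots d_r\in A'.
\]
A product of opposite Dehn twists about the simple closed curves $v$ and $w$ acts on $F$ as the automorphism $\tau$ given by
\[
\tau(u)=vuv^{-1}\quad(u\in A),\qquad\tau(u)=w^{-1}uw\quad(u\in A').
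\]
In $\pi$ we have $w^{-1}=v$, so $\tau$ induces conjugation by $[a_1,b_1]$ on $\pi$.
\smallskip

\emph{Step 1: $\phi$ commutes with $\tau$.}
Let $Z$ be the centre of $\ol M$. For $\gamma\in\pi$, let $\push(\gamma)\in\ol M/Z$ be the class of any element of $M$ that induces conjugation by $\gamma$ on $\pi$. This defines a homomorphism, which extends continuously to $\wh\pi$ because its target is profinite. Hence
\[
f_n\push(\gamma)f_n^{-1}=\push(f_{n*}\gamma)\longrightarrow\push(\gamma).
\]
If $s,t\in\ol M$ represent $\push(a_1)$ and $\push(b_1)$, it follows that $\phi s\phi^{-1}\in sZ$ and $\phi t\phi^{-1}\in tZ$. Central factors do not affect a commutator, so $\phi$ commutes with $[s,t]$. Since $\tau\in[s,t]Z$, it commutes with $\tau$.
\smallskip

\emph{Step 2: proof of \eqref{handle}.}
For $k\geq1$, let $A_k$ be the quotient of $A$ obtained by making $v^k$ central, and let $A'_k$ be the quotient of $A'$ obtained by making $w^k$ central. The automorphism $\tau^k$ is conjugation by $v^k$ on $A$ and by $w^{-k}$ on $A'$. So $\wh{A_k*A'_k}$ is the quotient of $\wh F$ by the closed normal subgroup generated by the elements $u^{-1}\tau^k(u)$, for $u\in\wh F$. By Step~1, $\phi$ permutes these elements. It therefore induces an automorphism $\phi_k$ of $\wh{A_k*A'_k}$.

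The element $v^k$ is central in $\wh{A_k}$, and $a_1$ and $v^k$ topologically generate a copy of $\ZZ^2$. To see the latter, send $a_1$ and $b_1$ to the elementary matrices $I+E_{12}$ and $I+E_{23}$ in $\mathrm{GL}_3(\ZZ)$. This defines a representation of $\wh{A_k}$ that takes $a_1^\lambda v^{k\mu}$ to $I+\lambda E_{12}+k\mu E_{13}$, for $\lambda,\mu\in\ZZ$.

By Lemma~\ref{free}(ii), $\phi_k(\wh{A_k})$ is conjugate into $\wh{A_k}$ or $\wh{A'_k}$. The exponent sum of $a_1$ modulo $2$ vanishes on $A'_k$. It is also $\phi$-invariant, because it factors through $\pi$, so it does not vanish on $\phi_k(a_1)$. Hence $\phi_k(\wh{A_k})$ is conjugate into $\wh{A_k}$.

A finite quotient of $F$ of order $k$ factors through $A_k*A'_k$. Thus $\phi(\wh A)$ is conjugate into $\wh A$ modulo every open normal subgroup of $\wh F$. By compactness, $h^{-1}\phi(\wh A)h\subseteq\wh A$ for some $h\in\wh F$.

As $g\geq2$, there is a retraction $\rho\colon\wh F\to\wh A$ with $a_2\mapsto b_1$ and $b_2\mapsto a_1$ that kills the other generators of $A'$. It kills $vw$, so it factors through $\wh\pi$, and $\rho\phi=\rho$. For $u\in A$ we get
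\[
h^{-1}\phi(u)h=\rho\bigl(h^{-1}\phi(u)h\bigr)=\rho(h)^{-1}u\,\rho(h).
\]
This proves \eqref{handle}.
\smallskip

\emph{Step 3: $\phi$ is inner.}
The group $F$ has a basis $e_1,\dots,e_{2g+r}$ such that $\langle e_i,e_j\rangle$ is a handle subgroup whenever $i\in\{1,2\}$ and $j\neq i$. Indeed, present the closed surface of genus $g$ as a regular $4g$-gon with opposite sides identified. Place $y$ at the unique vertex and the punctures of $Y$ on the last of the $2g$ edges. Deleting these points from the edges leaves $2g+r$ open intervals. For each interval, draw the loop that runs straight from the centre to a point of the interval and returns straight from the copy of that point on the opposite side. These loops form a rose onto which $Y\ssm\{y\}$ deformation retracts, so they give a basis of $F$ after a change of base point. Two loops through different edges meet only at the centre and cross there, so their union has a one-holed torus as a regular neighbourhood. Take for $e_1,e_2$ the loops through the first two edges.

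Composing $\phi$ with an inner automorphism preserves \eqref{handle}, so we may assume that $\phi$ fixes $e_1$ and $e_2$. Let $j\geq3$. For $i=1,2$, the restriction of $\phi$ to $\langle e_i,e_j\rangle$ is conjugation by some $h_i$. This element commutes with $e_i$, so $h_i\in\ol{\langle e_i\rangle}$ by Lemma~\ref{free}(i). We have
\[
\phi(e_j)=h_1e_jh_1^{-1}=h_2e_jh_2^{-1}.
\]
Apply to the second equality the endomorphism of $\wh F$ that kills $e_2$ and fixes the other basis elements. It gives $h_1e_jh_1^{-1}=e_j$. So $\phi$ fixes the whole basis.
\end{proof}

\subsection{Removing a cone point}
By Lemma~\ref{elliptic}(iii), a null sequence on a non-triangular orbifold eventually fixes every cone point. It can therefore be restricted to the complement of any of them.

\begin{proposition}\label{cone}
Let $P$ be a cone point of a non-triangular hyperbolic orbifold $\cS$. A sequence $(f_n)$ that is null on $\cS$ is also null on $\cS\ssm\{P\}$.
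\end{proposition}

\begin{proof}
Suppose first that $\cS$ is finitely covered by a surface $Y=\HH/L$ of genus at least $2$ with only one point $y$ over $P$. Let $x\in\HH$ lie over $y$, and take lifts $\wt f_n$ as in Lemma~\ref{elliptic}(iii). For large $n$ they normalize $L$, so they descend to homeomorphisms of $Y$ that fix $y$ and act on $\pi_1(Y,y)=L$ by $\alpha_n|_L\to1$. By Proposition~\ref{point}, these form a null sequence on $Y\ssm\{y\}$. This surface covers $\cS\ssm\{P\}$, and Lemma~\ref{covers} concludes.

In general, let $m$ be the order of $P$, and choose a cover of $\cS_P$ by a surface $T$, of finite degree $d$. There are two possibilities.
\begin{itemize}
\item If $\chi(\cS_P)>0$, then $\cS_P$ is a closed sphere with exactly three cone points. So $T$ is a sphere and $d$ is the order of a noncyclic finite rotation group.
\item If $\chi(\cS_P)\leq0$, then $\pi_1(T)$ maps onto $\Z$. Passing to a further cover, we take $d$ divisible by $6$.
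\end{itemize}
In both cases $d$ is even and at least $4$. Give the order $m$ to each of the points $P_1,\dots,P_d$ of $T$ over $P$. The result is a non-triangular orbifold $\cT$ that covers $\cS$.

Send the loop around $P_i$ to $(-1)^i\in\Z/m$ and the other standard generators of $\pi_1(\cT)$ to $0$. Since $d$ is even, this defines a cyclic cover of $\cT$ by a surface $Y$ with a single point $y_i$ over each $P_i$. The genus of $Y$ is at least $2$. In the first case, this is because $Y$ is closed and hyperbolic. In the second, the Riemann--Hurwitz formula gives $2g(Y)-2\geq-2m+6(m-1)>0$.

By Lemma~\ref{covers}, $(f_n)$ lifts to a null sequence on $\cT$. For $i=1,\dots,d$ in turn, apply the first paragraph to the cone point $P_i$ and the cover
\[
Y\ssm\{y_1,\dots,y_{i-1}\}\longrightarrow\cT\ssm\{P_1,\dots,P_{i-1}\}.
\]
We find that the lifted sequence is null on $\cT\ssm\{P_1,\dots,P_d\}$. This is a finite cover of $\cS\ssm\{P\}$, so Lemma~\ref{covers} shows that $(f_n)$ is null on $\cS\ssm\{P\}$.
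\end{proof}

\subsection{Conclusion of the proof}
Put $\cS=[S/G]$, $X=(S/G)\ssm B$ and $N=N_{\G(S)}(G)$. The centralizer of $G$ has finite index in $N$, so it is enough to treat $N$.

We need two classical facts. First, the homeomorphisms of $\cS$ that lift to $S$ define a finite index subgroup $\G_G$ of $\G(X)$, and lifting gives an epimorphism
\[
\ell\colon\G_G\longrightarrow N/G
\]
(cf.\ \cite[Section~3]{MW}). It is onto because, for a $G$-invariant complex structure of finite type on $S$, the Teichm\"uller map in a class of $N$ is unique and hence normalizes $G$. We do not use the injectivity of $\ell$, which is the Birman--Hilden theorem. Second, the kernel $\G(3)$ of the action of $\G(S)$ on $H_1(S,\Z/3)$ is torsion-free (Serre; see \cite[Chapter~1]{IvBook}).

If $\cS$ is triangular, then $\G(X)$ is finite, and so is $N$. Thus $N\cap\G(3)$ is trivial and we are done.

Otherwise, let $(z_n)$ be a null sequence in $N$ and let $\Lambda\leq N$ have finite index. We must show that $z_n\in\Lambda$ for large $n$, and we may assume that $\Lambda\leq\G(3)$. Represent $z_n$ by a lift of a homeomorphism $f_n$ of $\cS$. By Lemma~\ref{covers}, $(f_n)$ is null on $\cS$. Removing a cone point keeps an orbifold non-triangular, so repeated use of Proposition~\ref{cone} shows that $(f_n)$ is null on $X$.

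By the hypothesis on $\G(X)$, the class of $f_n$ eventually lies in the finite index subgroup $\ell^{-1}(\Lambda G/G)$. Also, $z_n$ eventually lies in $\G(3)$. Hence, for large $n$,
\[
z_n\in\Lambda G\cap\G(3)=\Lambda\bigl(G\cap\G(3)\bigr)=\Lambda,
\]
and Theorem~A follows.\qed

\end{document}
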